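# A short proof that two binary frequency squares of order divisible by four have a common orthogonal mate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavenagh, Mammoliti and Wanless proved that no pair of orthogonal binary frequency squares of order divisible by 4 is maximal. We give a short, self-contained proof, using one lemma and a parity argument. The proof does not require the two given squares to be orthogonal.

## 1. Introduction

A *binary frequency square* of order $n$ is an $n\times n$ array on two symbols, each occurring $n/2$ times in every row and column. Two such arrays are *orthogonal* if, when they are superimposed, all four ordered pairs of symbols occur equally often. A set of mutually orthogonal binary frequency squares is *maximal* if no binary frequency square is orthogonal to all its members.

We use the symbols $\pm1$ and say simply *square*. Thus a square is a $\pm1$ matrix whose row and column sums are zero. When squares $A$ and $B$ are superimposed, $(1,1)$ occurs as often as $(-1,-1)$, and $(1,-1)$ as often as $(-1,1)$. So they are orthogonal exactly when
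$$\langle A,B\rangle:=\sum_{i,j}A_{ij}B_{ij}=0.$$

**Previous results.** Britz, Cavenagh, Mammoliti and Wanless [1] proved that every square of order $n\equiv0\pmod4$ has an orthogonal mate. For each $n\equiv2\pmod4$ they showed that, up to isomorphism, exactly one square has none.

Cavenagh, Mammoliti and Wanless [2, Theorem 19] then proved:

> If $4\mid n$, there is no maximal pair of orthogonal squares of order $n$.

In their notation, there is no set of $2$-maxMOFS$(2m;m)$ with $m$ even. Their proof, the only one I know of, uses more than thirty lemmas and corollaries. It classifies the troublesome pairs of rows into six exceptional families and studies how these interact. It also uses Tutte's matching theorem, treats $n=8$ and $n=20$ separately, and quotes the case $n=4$ from [1]. For two squares that need not be orthogonal, they obtain a common mate when $24\mid n$ [2, Corollary 28], and they report a computation covering $n=4$.

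**What is new.** We give a much shorter proof of a stronger statement.

**Theorem 1.** *Let $4\mid n$, and let $A$ and $B$ be any squares of order $n$, orthogonal or not. Then some square of order $n$ is orthogonal to both $A$ and $B$.*

The case $\langle A,B\rangle=0$ is the theorem of [2]. Theorem 1 fails for every $n\equiv2\pmod4$, by [1]. Its analogue for three arbitrary squares fails for $n=4$, by an example in [2, §5]. We do not address the conjecture of [2] that there is also no maximal orthogonal pair when $n\equiv2\pmod4$.

We keep two ideas from the earlier work: building the mate from pairs of opposite rows [1], and letting the errors from different pairs cancel [2]. Two new steps replace the case analysis.

- We split the difference of two rows into zero-sum blocks of size at most four, and choose blocks greedily. This gives the required cancellation properties (compare [2, Lemmas 39 and 40]) without listing the exceptional families.
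- A parity argument shows that, in a counterexample, the troublesome pairs of rows form a complete bipartite graph or the complement of one. The column sums rule out both.

The proof occupies Sections 2–4 and uses no result from [1] or [2]. An appendix, not needed for Theorem 1, shows that zero-sum blocks also give a short proof of the result of [2] on $k$ squares, with a better bound.

## 2. Order four, and the reduction to pairs of rows

**The case $n=4$.** Let $h_1=(1,1,-1,-1)$, $h_2=(1,-1,1,-1)$ and $h_3=(1,-1,-1,1)$. The nine matrices $H_{ij}=h_i^{\mathsf T}h_j$ are mutually orthogonal squares. Since $A$ has zero row and column sums, $\langle A,H_{ij}\rangle$ is four times the sum of the entries of a $2\times2$ submatrix of $A$. It is therefore a multiple of $8$. Bessel's inequality gives
$$\sum_{i,j}\langle A,H_{ij}\rangle^2\le16\cdot16=4\cdot8^2,$$
so at most four of the $H_{ij}$ fail to be orthogonal to $A$. The same holds for $B$. Hence one of the nine is orthogonal to both.

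**In the rest of the proof, $n=2m\ge8$ and $m$ is even.**

Regard the row indices as the vertices of a complete graph. For an edge $rs$, define
$$d_j=\tfrac12\,(A_{rj}-A_{sj},\;B_{rj}-B_{sj})\in\{-1,0,1\}^2\qquad(1\le j\le n)$$
and
$$S(rs)=\Big\{\sum_{j\in J}d_j\;:\;J\subseteq\{1,\dots,n\},\ |J|=m\Big\}.$$
The row sums vanish, so $\sum_j d_j=0$. Complementing $J$ shows that $S(rs)=-S(rs)=S(sr)$. Call the edge *good* if $0\in S(rs)$, and *bad* otherwise.

Say that a set of disjoint edges *cancels* if we can choose one vector from $S(e)$ for each of its edges $e$ so that the chosen vectors sum to zero.

*It suffices to find a perfect matching that cancels.* Indeed, for each edge $rs$ of such a matching, take a set $J$ giving the chosen vector. Let row $r$ of $C$ be $1$ on $J$ and $-1$ elsewhere, and let row $s$ be its negative. Then $C$ is a square. Rows $r$ and $s$ contribute
$$2\sum_{j\in J}d_j-2\sum_{j\notin J}d_j=4\sum_{j\in J}d_j$$
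to the vector $(\langle A,C\rangle,\langle B,C\rangle)$, and these contributions sum to zero.

## 3. Bad edges

Write $A_r$ and $B_r$ for row $r$ of $A$ and $B$, and let $w_r=(A_r,B_r)\in\{\pm1\}^{2n}$ be their concatenation.

**Lemma 2.** *Every bad edge $rs$ satisfies $\langle w_r,w_s\rangle\le-4$ and has one of the following types.*

- *Type $T$: the set $S(rs)$ contains $(1,0)$, $(0,1)$, and at least one of $(1,1)$, $(1,-1)$.*
- *Type $Q_A$: we have $A_r=-A_s$, and $S(rs)$ contains $(0,1)$, $(2,0)$, $(2,2)$ and $(2,-2)$.*
- *Type $Q_B$: we have $B_r=-B_s$, and $S(rs)$ contains $(1,0)$, $(0,2)$, $(2,2)$ and $(2,-2)$.*

*Proof.* Since $S(rs)=-S(rs)$, the statement is unaffected by negating $A$, negating $B$, or interchanging them. So we may negate or interchange the two coordinates of the vectors $d_j$.

Remove the zero vectors from $d_1,\dots,d_n$, and then remove *opposite pairs* $\{v,-v\}$ for as long as possible. By symmetry, we may assume that the remaining vectors off the coordinate axes are $a$ copies of $(1,1)$ and $q$ copies of $(1,-1)$, with $a\ge q\ge0$. The total sum is zero and no opposite pair remains. Hence the other remaining vectors are $a+q$ copies of $(-1,0)$ and $a-q$ copies of $(0,-1)$.

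Put $t=a-q$. We have split $d_1,\dots,d_n$ into the following zero-sum *blocks*:

- some number $z$ of single zeros;
- some opposite pairs;
- $t$ *triples* $\{(1,1),(-1,0),(0,-1)\}$;
- $q$ *quadruples* $\{(1,1),(1,-1),(-1,0),(-1,0)\}$.

As $n$ is even, $z\equiv t\pmod2$. Column $j$ contributes $2$, $0$ or $-2$ to $\langle w_r,w_s\rangle$ according as $d_j$ has zero, one or two nonzero coordinates. Therefore
$$\langle w_r,w_s\rangle\le 2z-2t-4q.\tag{1}$$

We use the following greedy procedure. Set aside some blocks containing at most five vectors in all. Take the other blocks one at a time, stopping as soon as at least $m-3$ vectors have been taken. This is possible because $n-5\ge m-3$. Blocks have size at most four, so we obtain a zero-sum collection $K$ of $m-\delta$ vectors, where $0\le\delta\le3$.

**Case 1: $t\ge1$.** Set aside one triple and, if $z\ge2$, also two zeros. Since the edge is bad, $K$ cannot be completed to a zero-sum collection of $m$ vectors. Thus $\delta\ne0$, and $\delta\neq3$ because we could add the triple. So $\delta\in\{1,2\}$. It follows that $z\le1$, since otherwise we could add $\delta$ zeros.

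Let $v$ be any vector of the reserved triple. Add $v$ to $K$ if $\delta=1$, and add the other two vectors of the triple if $\delta=2$. This gives $m$ vectors with sum $v$ or $-v$. Hence $S(rs)$ contains both $v$ and $-v$, and the edge has type $T$.

Since $z\le1\le t$ and $z\equiv t\pmod 2$, the right side of (1) is at most $-4$ unless $z=t=1$ and $q=0$. In that event the opposite pairs contain $n-4\ge m$ vectors, and taking $m/2$ of these pairs would show that the edge is good.

**Case 2: $t=0$.** Now $z$ is even, so regroup the zeros into opposite pairs. If there is an opposite pair, set it aside. All blocks have even size and $m$ is even, so $\delta\in\{0,2\}$. Then $K$, or $K$ together with the reserved pair, shows that the edge is good.

Thus all blocks are quadruples, and $m=2q$. In particular $A_r=-A_s$, and (1) gives $\langle w_r,w_s\rangle\le-4$. The number $q$ is odd, since otherwise we could take half of the quadruples. As $n\ge8$, we have $q\ge3$.

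Two vectors from a quadruple can be chosen with sum $(2,0)$, $(0,1)$ or $(0,-1)$. Taking $(q-1)/2$ whole quadruples and half of one more gives $(0,1),(2,0)\in S(rs)$. Taking $(q-3)/2$ whole quadruples and halves of three more gives $(2,0)\pm2(0,1)\in S(rs)$. So the edge has type $Q_A$. $\square$

Fix a type for each bad edge. Using $S(e)=-S(e)$, we obtain two cancellation rules.

**(i)** *Any two disjoint bad edges cancel.* Their sets $S$ have one of $(1,0)$, $(0,1)$, $(2,2)$ in common.

**(ii)** *Three disjoint bad edges $e_1,e_2,e_3$ cancel if $e_1,e_2$ have types $T,T$ or types $Q_A,Q_B$.* The set $S(e_3)$ contains $(1,0)$ or $(0,1)$, so it is enough that $S(e_1)+S(e_2)$ contains both. For types $T,T$, use $(1,\pm1)-(0,\pm1)$ and $(1,\pm1)-(1,0)$. For types $Q_A,Q_B$, use $(2,0)-(1,0)$ and $-(0,1)+(0,2)$.

## 4. Proof of Theorem 1

Suppose that no perfect matching cancels. By (i),
$$\text{every perfect matching contains an odd number of bad edges.}\tag{2}$$
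Moreover,
$$\text{no three disjoint bad edges cancel.}\tag{3}$$
Otherwise we could extend them to a perfect matching. Its remaining bad edges would be even in number by (2), and would cancel in pairs by (i).

**Step 1: parity determines the bad edges.** Define $b(rs)\in\mathbb Z/2\mathbb Z$ to be $1$ if $rs$ is bad and $0$ if it is good. For $r\ne1$, put $f(r)=b(1r)$.

Let $1,r,s,u$ be distinct. Applying (2) to two perfect matchings that differ only on these four vertices gives $b(rs)+b(1u)=b(ru)+b(1s)$. Equivalently,
$$b(rs)+f(r)+f(s)=b(ru)+f(r)+f(u).$$
So $b(rs)+f(r)+f(s)$ has a constant value $c$ on the edges avoiding vertex $1$. Setting $f(1)=c$, we obtain
$$b(rs)=f(r)+f(s)+c\qquad\text{for every edge }rs.$$

Sum this over a perfect matching. Since $m$ is even, (2) gives $\sum_r f(r)=1$. Thus both level sets of $f$ have odd size, and neither has size $m$. Name them $X$ and $Y$ so that
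$$|X|\le m-1,\qquad |Y|\ge m+1.$$

**Step 2: $c=0$ and $|X|\ge3$.** If $c=1$, every edge inside $Y$ is bad, and Lemma 2 gives
$$\Big\|\sum_{r\in Y}w_r\Big\|^2\le|Y|\big(2n-4(|Y|-1)\big)\le0.$$
This is impossible, because every coordinate of the sum is odd. So $c=0$, and the bad edges are exactly those joining $X$ to $Y$.

The column sums of $A$ and $B$ vanish, so $\sum_s w_s=0$. If $X=\{r\}$, Lemma 2 gives the contradiction
$$0=\sum_s\langle w_r,w_s\rangle\le2n-4(n-1)<0.$$
Hence $|X|\ge3$ and $|Y|\ge5$.

**Step 3: the final contradiction.** Any two disjoint bad edges can now be extended to three. By (ii) and (3), two disjoint bad edges never have types $T,T$ or types $Q_A,Q_B$.

In particular, the edges of type $T$ meet pairwise. They lie in a bipartite graph, so they all contain some vertex $p$. (If there are no such edges, choose $p$ arbitrarily.) Put $X'=X\setminus\{p\}$ and $Y'=Y\setminus\{p\}$, so that $|X'|\ge2$ and $|Y'|\ge4$.

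Every edge from $X'$ to $Y'$ has type $Q_A$ or $Q_B$, and disjoint ones have the same type. Two such edges with the same end in $X'$ are both disjoint from a third, so the type depends only on the end in $X'$. Any two vertices of $X'$ lie on disjoint edges to $Y'$, so the type is constant. By symmetry, suppose that it is $Q_A$.

Then there is a vector $x\in\{\pm1\}^n$ with $A_r=x$ for all $r\in X'$ and $A_s=-x$ for all $s\in Y'$. The column sums of $A$ give
$$A_p=(|Y'|-|X'|)\,x.$$
Since $|Y|-|X|\ge2$ and the entries of $A_p$ are $\pm1$, this forces $p\in Y$ and $A_p=x$. Take any $r\in X$. The edge $rp$ is bad, and yet
$$\langle w_r,w_p\rangle=n+\langle B_r,B_p\rangle\ge0.$$
This contradicts Lemma 2. Hence some perfect matching cancels, and Theorem 1 is proved. $\blacksquare$

## Appendix: more than two squares

Define $m_1=m_2=1$, $m_3=2$, and
$$m_{i+1}=2m_i(m_i-1)\operatorname{lcm}(1,\dots,2m_i-1)\qquad(i\ge3).$$
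Using integral polytopes, it is shown in [2, Theorem 11] that any $k$ squares of order divisible by $4m_{2k}$ have a common orthogonal mate. This modulus has tower-type growth in $k$. Zero-sum blocks give a much smaller one.

**Proposition 3.** *Let $D=(2k+1)^k$ and $L=\operatorname{lcm}(1,\dots,D)$. If $2L\mid n$ and $n\ge2DL$, then any $k$ squares of order $n$ have a common orthogonal mate.*

*Proof.* For a pair of rows, define $d_1,\dots,d_n\in\{-1,0,1\}^k$ as in Section 2, with one coordinate for each square. By the construction there, it suffices to show that some $n/2$ of these vectors sum to zero.

We use the Steinitz lemma in the form proved by Grinberg and Sevastyanov [4]: for any norm on $\mathbb R^k$, a finite zero-sum family of vectors of norm at most $1$ can be ordered so that every partial sum has norm at most $k$.

Split $d_1,\dots,d_n$ into minimal nonempty zero-sum blocks, and order each block in this way for the maximum norm. By minimality, the nonempty partial sums of a block are distinct points of $\{-k,\dots,k\}^k$. So every block has size at most $D$. (This is a standard argument; see [3, Lemma 2].)

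For each $i\le D$, combine the blocks of size $i$ into as many bundles of total size $L$ as possible. Fewer than $L$ vectors are left over for each $i$, so the bundles cover more than $n-DL\ge n/2$ vectors. Take $n/(2L)$ of the bundles. $\square$

Together with Theorem 1, this recovers [2, Theorem 11] in full. Theorem 1 covers $k\le2$. For $k\ge3$, the facts $m_4=24$ and $m_{i+1}\ge m_i^2$ give $m_{2k-1}\ge(2k+1)^k=D$ by induction. The recursion then shows that $2L\mid m_{2k}$ and $m_{2k}\ge2DL$, so Proposition 3 applies whenever $4m_{2k}\mid n$.
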